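\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}[lemma]
\newtheorem{question}{Question}
\newcommand{\Ot}{\tilde{O}}
\newcommand{\est}{\hat{d}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\MainStatement}{Given an undirected graph with non-negative real edge
weights, an integer $k\ge 1$, and a set $I$ of $t$ vertex pairs, one can compute
estimates satisfying
\[
d(u,v)\le \est(u,v)\le \big(2\lceil 2k/3\rceil-1\big)\cdot d(u,v)
\qquad\text{for all }\pair{u,v}\in I .
\]
These bounds always hold, and the running time is $\Ot((m+n+t)n^{1/k})$ with high
probability.}

\title{A Simpler Approximation Analysis for $n$-Pairs Shortest Paths}
\author{Claude}
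\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a weighted undirected graph with $n$ vertices and $m$ edges. In the
$n$-Pairs Shortest Paths problem we must estimate the distances of $n$ given vertex
pairs. Kadria, Roditty, and Vassilevska Williams [ESA'26] showed that a
$1.622k$-approximation can be computed in $\Ot(mn^{1/k}+n^{1+2/k})$ time, for every
$k\ge4$. Chechik, Lifshitz, Kadria, and Roditty [arXiv'26] later obtained stretch
$\frac65k+7$ in $\Ot(mn^{1/k})$ time. Both proofs derive several bounds and then
combine them by solving an optimization problem.

We give a short, self-contained proof of the $1.622k$ theorem for all $k\ge 4$. It
rests on one claim about one edge of the shortest path, followed by a count of the
levels of the Thorup--Zwick hierarchy. The proof in fact gives stretch
$2\lceil 2k/3\rceil-1\le(4k+1)/3$ in $\Ot((m+n)n^{1/k})$ time.
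\end{abstract}

\section{Introduction}

Consider an undirected graph $G=(V,E,\ell)$ with $n$ vertices, $m$ edges, and weights
$\ell:E\to\mathbb{R}_{\ge0}$, and write $d$ for its distance function. An instance of
$t$-Pairs Shortest Paths ($t$-PSP) consists of $G$ and a set $I$ of $t$ vertex pairs.
An algorithm is an $\alpha$-approximation, or has stretch $\alpha$, if for each
$\pair{u,v}\in I$ it outputs a value between $d(u,v)$ and $\alpha\cdot d(u,v)$. The
problem goes back to Cohen~\cite{Coh} and to Aingworth, Chekuri, Indyk, and
Motwani~\cite{ACIM}. Recent work concentrates on the case $t=n$, called $n$-PSP.

The baseline is the distance oracle of Thorup and Zwick~\cite{TZ}, which solves
$n$-PSP with stretch $2k-1$ in $\Ot(mn^{1/k})$ time.\footnote{$\Ot$ hides factors
polylogarithmic in $n$. Earlier running times are quoted for connected graphs.}
Dalirrooyfard, Jin, Vassilevska Williams, and Wein~\cite{DJVW} improved on this
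guarantee in unweighted graphs. Chechik, Hoch, and Lifshitz~\cite{CHL} then reached
stretch $2k-3$ in weighted graphs, and asked whether more than an additive constant
can be saved.

\begin{question}[\cite{CHL}]\label{Q}
Can $n$-PSP be solved in $\Ot(mn^{1/k})$ time with stretch better than $2k-O(1)$?
\end{question}

Kadria, Roditty, and Vassilevska Williams~\cite{KRV} settled Question~\ref{Q} for
weighted graphs with $m=\Omega(n^{1+1/k})$. Their main theorem is a
$1.622k$-approximation in $\Ot(mn^{1/k}+n^{1+2/k})$ time. The purpose of this paper is
to prove that theorem simply. Our argument yields the following stronger statement.

\begin{theorem}\label{T-main}
\MainStatement
\end{theorem}

For $k\ge2$ we have $2\lceil 2k/3\rceil-1\le (4k+1)/3\le 1.5k$. Taking $t=n$ therefore
recovers their theorem in full.

\begin{corollary}[Theorem~1 of~\cite{KRV}]\label{C-main}
For every integer $k\ge4$, $n$-PSP in undirected graphs with non-negative real weights
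has a $1.622k$-approximation algorithm with running time $\Ot(mn^{1/k}+n^{1+2/k})$.
\end{corollary}

Table~\ref{tab} places Theorem~\ref{T-main} among the known bounds.

\begin{table}[t]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
Time & Stretch & Ref. & Comment\\
\hline\hline
$\Ot(mn^{1/k})$ & $2k-1$ & \cite{TZ} & \\ \hline
$\Ot(mn^{1/k})$ & $2k-3$ & \cite{CHL} & $k\ge3$\\ \hline
$\Ot(mn^{1/k}+n^{1+2/k})$ & $1.622k$ & \cite{KRV} & $k\ge4$\\ \hline
$\Ot(mn^{1/k})$ & $6k/5+7$ & \cite{CLKR} & below $1.622k$ for $k\ge17$\\ \hline
$\Ot(mn^{1/k})$ & $2\lceil 2k/3\rceil-1$ & Theorem~\ref{T-main} &
below $1.622k$ for all $k$\\ \hline
\end{tabular}
\caption{Algorithms for $n$-PSP in connected weighted undirected graphs.}
\label{tab}
\end{table}

\subsection{Related proofs and techniques}

\paragraph{The original proof.}
The analysis in~\cite{KRV} branches on whether the shortest path has a vertex near its
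midpoint. If it does, a three-case lemma applies. If it does not, a heavy edge covers
the midpoint, and a different pivot search is analyzed at each of its ends. This gives
three further bounds, which are balanced against each other. The threshold between the
two branches is then found by numerically solving a cubic equation.

Our algorithm is a pruned version of theirs. Its only table is their
\emph{heavy-edge} table. We drop their loop over pairs of vertices in a common bunch,
and we examine fewer table entries per query. The analysis is different, and uses
neither a midpoint nor the heaviness of any edge.

\paragraph{Growth lemmas.}
The closest later work is by Chechik, Lifshitz, Kadria, and Roditty~\cite{CLKR}, who
removed the $n^{1+2/k}$ term and obtained stretch $\frac65k+7$. That bound is better
than ours for large $k$, while ours is smaller for $k<50$. It implies
Corollary~\ref{C-main} for $k\ge17$. According to the outline in their introduction,
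on which this comparison is based, their proof uses a Two-Level Growth Lemma, a
Long--Short Growth Lemma, and a numerical optimization lemma.

Claim~\ref{C-step}(b) below also bounds growth over two levels, and it presumably
overlaps with the first of these lemmas. We claim no priority for that idea or for the
running time. Our contribution is a complete proof of Corollary~\ref{C-main} from this
one step, for every $k$, with no second growth lemma and no optimization.

\paragraph{Distance oracles.}
The hierarchy, Lemma~\ref{L-TZ}, and Claim~\ref{C-step}(a) are due to Thorup and
Zwick~\cite{TZ}. Examining the edge on which a shortest path leaves a ball is a
familiar device in oracles for sparse graphs; see Agarwal, Godfrey, and
Har-Peled~\cite{AGH}. We apply it to the set of vertices whose bunches contain a given
pivot.

\paragraph{Paper organization.}
Section~\ref{S-prelim} recalls the Thorup--Zwick hierarchy,
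Section~\ref{S-overview} explains the idea, and Section~\ref{S-main} proves
Theorem~\ref{T-main}.

\section{Preliminaries}\label{S-prelim}

Vertices in different components are at distance $\infty$, and $\min\emptyset=\infty$.
We assume that $n\ge2$ and $k\le\lceil\log_2 n\rceil$, so $\Ot$ absorbs powers of $k$.
A larger $k$ can be replaced by $\lceil\log_2 n\rceil$, which gives $n^{1/k}\le2$ and
does not increase the stretch in Theorem~\ref{T-main}.

Set $A_0=V$. For $0<i<k$, form $A_i$ by keeping each vertex of $A_{i-1}$ independently
with probability $n^{-1/k}$, and for $i\ge k$ set $A_i=\emptyset$. Write
$h_i(x)=\min_{w\in A_i}d(x,w)$, so that $h_0(x)=0$ and $h_k(x)=\infty$. Whenever
$h_i(x)$ is finite, the \emph{pivot} $p_i(x)$ is a fixed vertex of $A_i$ at distance
$h_i(x)$ from $x$. Let $\Pi(x)$ be the set of the at most $k$ pivots of $x$. The
\emph{bunch} of $x$ is
\[
B(x)=\Pi(x)\cup\bigcup_{0\le i<k}B_i(x),
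\qquad\text{where}\quad B_i(x)=\{w\in A_i\mid d(x,w)<h_{i+1}(x)\}.
\]
The stretch analysis uses only two facts, both immediate from this definition:
$\Pi(x)\subseteq B(x)$, and
\begin{equation}\label{e-miss}
w\in A_i\setminus B(x)\quad\Longrightarrow\quad h_{i+1}(x)\le d(x,w).
\end{equation}
The running time relies on the next standard lemma, whose proof we recall.

\begin{lemma}[\cite{TZ}]\label{L-TZ}
With high probability, every bunch has size $\Ot(n^{1/k})$, and all pivots, all
bunches, and all distances $d(x,w)$ with $w\in B(x)$ are computed in
$\Ot((m+n)n^{1/k})$ time.
\end{lemma}
\begin{proof}
For $i<k-1$, sort $A_i$ by distance from $x$. All of $B_i(x)$ precedes every vertex
sampled into $A_{i+1}$, so $\Pr[|B_i(x)|\ge N]\le(1-n^{-1/k})^N$. Also
$B_{k-1}(x)\subseteq A_{k-1}$, and $|A_{k-1}|$ is binomial with mean $n^{1/k}$. By
Chernoff and union bounds, with high probability every $B_i(x)$ has size
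$O(n^{1/k}\log n)$.

One multi-source run of Dijkstra's algorithm per level gives $h_i$ and $p_i$. Suppose
that $w\in B_i(x)$ and that $y$ lies on a shortest $x$--$w$ path. Then
$d(y,w)<h_{i+1}(x)-d(x,y)\le h_{i+1}(y)$, so $w\in B_i(y)$. Hence a run of Dijkstra's
algorithm from $w\in A_i$ that accepts a label at $x$ only if it is below $h_{i+1}(x)$
finds exactly the vertices $x$ with $w\in B_i(x)$, together with their distances from
$w$. Over all these runs, the edges at $x$ are scanned $\sum_i|B_i(x)|=\Ot(n^{1/k})$
times.
\end{proof}

\section{Technical Overview}\label{S-overview}

Let $\delta=d(u,v)$, and suppose that the pivot $z=p_i(v)$ is within distance $r$ of
$v$. The Thorup--Zwick query tests whether $z\in B(u)$. If so, it has a $u$--$v$ walk
of length at most $2r+\delta$. If not, $A_{i+1}$ is within distance $r+\delta$ of $u$.
Thus each increase of the radius by $\delta$ gains one level.

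A failed test gives more information than this. Since $z$ is in the bunch of $v$ and
not in the bunch of $u$, the shortest path has an edge $(a,b)$ with $z\notin B(a)$ and
$z\in B(b)$. The next pivot $w=p_{i+1}(a)$ is then no farther from $a$ than $z$ is. So
$w$ is one level higher, and it is still within distance $r+\delta$ of $u$. If $w$ is
also missing from $B(u)$, the same increase of the radius has gained \emph{two} levels.
Otherwise the algorithm finds the walk
\[
u\rightsquigarrow w\rightsquigarrow a\to b\rightsquigarrow z\rightsquigarrow v ,
\]
whose length is at most $4r+3\delta$. It does not need to know $(a,b)$, because the
part from $w$ to $z$ is tabulated in advance for all edges.

For a target stretch of about $4k/3$, this longer walk is acceptable during the first
$k/3$ steps, and the Thorup--Zwick walk is acceptable for $k/3$ steps more. If all of
these steps failed, they would climb $2\cdot k/3+k/3=k$ levels, and level $k$ is empty.

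\section{A $(2\lceil 2k/3\rceil-1)$-approximation algorithm for $t$-PSP in weighted
graphs}\label{S-main}

\noindent\textbf{Reminder of Theorem~\ref{T-main}.} {\itshape\MainStatement}
\medskip

The algorithm keeps a dictionary $H$ on ordered vertex pairs, in which absent entries
have value $\infty$. For each edge, it records the walks that start at a pivot of one
endpoint, cross the edge, and end in the bunch of the other endpoint. To answer a pair,
it tries each entry that leads from the bunch of one query vertex to a pivot of the
other. The details appear in Algorithm~\ref{A-main}. Every distance used there is
between a vertex and a member of its bunch, and so is supplied by Lemma~\ref{L-TZ}.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{$(2\lceil 2k/3\rceil-1)$-approximation for $t$-PSP}\label{A-main}
Compute $\Pi(x)$ and $B(x)$, with distances, for all $x\in V$ [Lemma~\ref{L-TZ}]\;
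$H(z,z)\gets0$ for all $z\in V$\;
\ForEach{edge of $E$, in each of its two orientations $(a,b)$}{
  \ForEach{$w\in\Pi(a)$ and $z\in B(b)$}{
    $H(w,z)\gets\min\{H(w,z),\ d(w,a)+\ell(a,b)+d(b,z)\}$\label{l-table}\;
  }
}
\ForEach{$\pair{u,v}\in I$}{
  $\est(u,v)\gets\min\big\{d(x,w)+H(w,z)+d(z,y)\ \big|\
  \{x,y\}=\{u,v\},\ w\in B(x),\ z\in\Pi(y)\big\}$\label{l-query}\;
}
\Return $\est$\;
\end{algorithm}

We first bound the stretch.

\begin{lemma}\label{L-stretch}
Every $\pair{u,v}\in I$ satisfies
$d(u,v)\le\est(u,v)\le(2\lceil 2k/3\rceil-1)\cdot d(u,v)$.
\end{lemma}
\begin{proof}
Let $\delta=d(u,v)$. Each finite candidate in line~\ref{l-query} is the length of a
walk between $u$ and $v$, so $\est(u,v)\ge\delta$. For the upper bound we may assume
that $\delta<\infty$. Write $g_i=\min\{h_i(u),h_i(v)\}$.

\begin{claim}\label{C-step}
Suppose that $g_i\le r<\infty$.
\begin{itemize}
\item[(a)] If $\est(u,v)>2r+\delta$, then $g_{i+1}\le r+\delta$.
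\item[(b)] If $\est(u,v)>4r+3\delta$, then $g_{i+2}\le r+\delta$.
\end{itemize}
\end{claim}
\begin{proof}
Line~\ref{l-query} is symmetric in $u$ and $v$, so assume that $h_i(v)\le r$. Let
$z=p_i(v)$, and note that $d(u,z)\le r+\delta$. If $z$ were in $B(u)$, then
line~\ref{l-query} with $w=z$ would give $\est(u,v)\le 2r+\delta$. So under either
hypothesis $z\notin B(u)$, and \eqref{e-miss} gives $h_{i+1}(u)\le r+\delta$. This
proves~(a).

For (b), follow a shortest path from $u$ to $v$. Since $z\notin B(u)$ and $z\in B(v)$,
the path steps at some point from a vertex $a$ with $z\notin B(a)$ to a vertex $b$ with
$z\in B(b)$. By \eqref{e-miss} and the identity $\ell(a,b)+d(b,v)=d(a,v)$,
\begin{equation}\label{e-chain}
h_{i+1}(a)\le d(a,z)\le \ell(a,b)+d(b,z)\le d(a,v)+r .
\end{equation}
In particular, the pivot $w=p_{i+1}(a)$ exists. From \eqref{e-chain} and
line~\ref{l-table} we get
\begin{align*}
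d(u,w)&\le d(u,a)+h_{i+1}(a)\le r+\delta,\\
H(w,z)&\le h_{i+1}(a)+\big(\ell(a,b)+d(b,z)\big)\le 2(r+\delta).
\end{align*}
If $w$ were in $B(u)$, then line~\ref{l-query} would give
$\est(u,v)\le d(u,w)+H(w,z)+d(z,v)\le 4r+3\delta$. So $w\in A_{i+1}\setminus B(u)$,
and \eqref{e-miss} gives $h_{i+2}(u)\le r+\delta$.
\end{proof}

Let $q=\lfloor k/3\rfloor$ and $s=k-q=\lceil 2k/3\rceil$, so that $2q\le s$. Assume
for contradiction that $\est(u,v)>(2s-1)\delta$. Starting from $g_0=0$, apply
Claim~\ref{C-step} with $r=j\delta$ for $j=0,1,\dots,s-1$. In the first $q$ steps use
part~(b), which applies because $4j+3\le4q-1\le2s-1$. In the other $s-q$ steps use
part~(a), which applies because $2j+1\le2s-1$. The level rises by $2q+(s-q)=k$ in
total, so $g_k\le s\delta<\infty$. This contradicts $A_k=\emptyset$.
\end{proof}

It remains to account for the time.

\begin{lemma}\label{L-time}
With high probability, Algorithm~\ref{A-main} runs in $\Ot((m+n+t)n^{1/k})$ time.
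\end{lemma}
\begin{proof}
By Lemma~\ref{L-TZ}, with high probability the first line fits within this bound and
every bunch has size $\Ot(n^{1/k})$. A vertex has at most $k$ pivots, so each edge and
each pair of $I$ causes $\Ot(n^{1/k})$ accesses to $H$. Initializing $H$ takes $n$
more. With $H$ stored as a balanced search tree, an access costs $O(\log n)$ time.
\end{proof}

Lemmas~\ref{L-stretch} and~\ref{L-time} together prove Theorem~\ref{T-main}, and with
it Corollary~\ref{C-main}.

\begin{thebibliography}{9}

\bibitem{AGH}
R.~Agarwal, P.~B. Godfrey, and S.~Har-Peled.
Approximate distance queries and compact routing in sparse graphs.
In \emph{Proc.\ INFOCOM}, 2011. See also arXiv:1201.2703.

\bibitem{ACIM}
D.~Aingworth, C.~Chekuri, P.~Indyk, and R.~Motwani.
Fast estimation of diameter and shortest paths (without matrix multiplication).
\emph{SIAM J. Comput.}, 28(4), 1999.

\bibitem{CHL}
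S.~Chechik, I.~Hoch, and G.~Lifshitz.
New approximation algorithms and reductions for $n$-pairs shortest paths and all-nodes
shortest cycles. In \emph{Proc.\ SODA}, 2025.

\bibitem{CLKR}
S.~Chechik, G.~Lifshitz, A.~Kadria, and L.~Roditty.
Reading between the levels: new tools for the Thorup--Zwick hierarchy and their
applications. arXiv:2611.01297, 2026.

\bibitem{Coh}
E.~Cohen.
Fast algorithms for constructing $t$-spanners and paths with stretch $t$.
\emph{SIAM J. Comput.}, 28(1), 1998.

\bibitem{DJVW}
M.~Dalirrooyfard, C.~Jin, V.~Vassilevska Williams, and N.~Wein.
Approximation algorithms and hardness for $n$-pairs shortest paths and all-nodes
shortest cycles. In \emph{Proc.\ FOCS}, 2022. arXiv:2204.03076.

\bibitem{KRV}
A.~Kadria, L.~Roditty, and V.~Vassilevska Williams.
Improved approximation algorithms for $n$-pairs shortest paths.
In \emph{Proc.\ ESA}, 2026. arXiv:2607.02443.

\bibitem{TZ}
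M.~Thorup and U.~Zwick.
Approximate distance oracles. \emph{J. ACM}, 52(1), 2005.

\end{thebibliography}
\end{document}
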